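\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\title{Local bounds for Maass forms in the level aspect by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marshall's local bound for the sup norm of a Maass newform on a quaternion division algebra, with no loss in the level or the spectral parameter. Multiplicity one for compact tori and the Cauchy--Schwarz inequality replace the pre-trace formula and the classification of the representations of $PGL(2,\Z/p^m)$. We also prove his $L^p$ bound without Weil's estimate for character sums, and improve its exponent for $2<p<6$.
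\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a Maass newform of level $N$ on a compact arithmetic surface, with $L^2$ norm 1 for the probability measure. The basic estimate for $\|\phi\|_\infty$ at arbitrary level is the following theorem of Marshall \cite[Theorem 1]{Ma}, which is the benchmark for the amplified bounds of \cite{HS, Sa2}. Our main purpose is to give it a simpler proof.

\begin{theorem}
\label{level}
Suppose that $D$ is an indefinite quaternion division algebra over $\Q$, and that $\phi$ is a newform of level $K_0(N)$ on $PGL_1(D)$ with $\|\phi\|_2=1$, spherical at infinity with spectral parameter $t$. If $N_0$ is the least positive integer whose square is divisible by $N$, then
\[
\| \phi \|_\infty \ll (1 + |t|)^{1/2} N_0^{1/2} \prod_{p | N} (1 + 1/p)^{1/2}.
\]
\end{theorem}

Marshall begins by translating $\phi$ to a vector fixed by the principal congruence subgroup $K(N_0)$, and forming the representation $V$ of the compact group $K$ that this vector generates. We keep that step. He then proves that $V$ is irreducible by newvector theory, and quotes a bound for its dimension from Silberger's description \cite{Si} of the representations of $PGL(2,\Z/p^m)$. Finally he applies the pre-trace formula, with a matrix coefficient of $V$ at the finite places and a spectrally localised kernel at infinity. The later papers \cite{HS, Sa1, Sa2} also use matrix coefficients in the pre-trace formula. On $GL_2$ there is a second approach through Whittaker expansions \cite{Sa1}, which is not available on a compact quotient.

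We replace everything after the first step by two lemmas, both proved in full in $\mathsection$\ref{sec3}. They exhibit the two factors in the bound as counts of weights.

\begin{enumerate}[(a)]
\item The number $N_0\prod_{p|N}(1+1/p)$ is the order of a non-split torus in $PGL(2,\Z/N_0)$. Each character of this torus occurs at most once in $V$, because every matrix is conjugate to its transpose by an element of the torus (Lemma \ref{dimension}).
\item The number $1+|t|$ measures how many weights of $SO(2)$ are needed to expand a bounded translate of $\phi$. Cauchy--Schwarz turns this into a pointwise bound (Lemma \ref{sup}).
\end{enumerate}

The proof uses no newvector theory, no classification of representations of $p$-adic or finite groups, no trace formula and no estimates for spherical functions or their transforms. Its inputs are the two textbook facts in $\mathsection$\ref{facts}.

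Neither device is new. Multiplicity one for tori in $GL_2$ is well known from the work of Waldspurger \cite{Wa}, and proving such statements with an anti-involution is Gelfand's method; see \cite{Gr}. The bound in Lemma \ref{dimension} is also known through explicit descriptions of the representations; see \cite{Ca}, \cite[$\mathsection$8]{MS} and \cite{MY}. Lemma \ref{sup} adapts the relative trace argument of Bernstein and Reznikov \cite{BR}, keeping track of $t$ and of the finite places. Our contribution is to observe that elementary versions of these two arguments give exactly Theorem \ref{level}.

Our second result concerns the other theorem of \cite{Ma}, a level aspect analogue of Sogge's bounds \cite{So}.

\begin{theorem}
\label{Lp}
In the setting of Theorem \ref{level}, suppose that $N=q^2$ with $q$ prime, that $\phi$ is principal series at $q$, and that $|t|\le A$. Then
\[
\|\phi\|_p \ll_A q^{\max(0,\, 1/2-2/p)} \quad \text{for} \quad 2\le p\le\infty.
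\]
In particular, $\|\phi\|_4\ll_A 1$.
\end{theorem}

Under the same hypotheses, \cite[Theorem 2]{Ma} has Sogge's exponent $\delta(p)=\max(\frac14-\frac1{2p},\frac12-\frac2p)$. Theorem \ref{Lp} therefore contains that result, and is stronger when $2<p<6$. Marshall's proof combines Weil's bound with interpolation of operators. We instead expand a fourth moment, and the only estimate for character sums that we need is the modulus of a Gauss sum. To our knowledge this $L^4$ bound is new. For $L^4$ bounds on $GL_2$ obtained by global methods, see \cite{BK} for prime level and \cite{Fi} for powers of a fixed prime.

\section{Notation}

\subsection{Adelic groups}

Our setting is that of \cite{Ma}. Put $G=PGL_1(D)$ and $G_v=G(\Q_v)$, and give the compact space $X=G(\Q)\backslash G(\A)$ its invariant probability measure. Write $S$ for the set consisting of 2 and the primes at which $D$ ramifies. For $p\notin S$, a fixed maximal order allows us to identify $G_p$ with $PGL(2,\Q_p)$. Fix an open compact subgroup $K=\prod_p K_p$ of $G(\A_f)$ with $K_p=PGL(2,\Z_p)$ for $p\notin S$. For $M$ prime to $S$, the subgroups $K_0(M)$ and $K(M)$ of $K$ consist of the elements that are upper triangular and scalar modulo $M$ respectively. The factor of $K(M)$ at $p$ is $K_p(M)$. Implied constants may depend on $D$ and $K$.

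Identify $G_\infty$ with $PGL(2,\R)$ so that the chosen maximal compact subgroup $K_\infty$ is $PO(2)$. We use the basis
\[
W=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
of its Lie algebra.

\subsection{Newforms}

Levels are always prime to $S$. A newform of level $K_0(N)$ is a $K_0(N)$-fixed vector $\phi=\otimes_v\phi_v$ in an irreducible automorphic representation $\pi=\otimes_v\pi_v\subset L^2(X)$, such that for $p\notin S$ the vector $\phi_p$ is a newvector whose level is the $p$-part of $N$. It is spherical with spectral parameter $t$ if it is fixed by $K_\infty$ and the Casimir element $Y_1^2+Y_2^2-W^2$ acts on $\pi_\infty$ by $-(1/4+t^2)$. We allow $t$ to be imaginary.

\subsection{Two standard facts}
\label{facts}

\begin{enumerate}[(i)]
\item Let $\sigma$ be an irreducible admissible representation of $G_p$, let $C\subset G_p$ be an open compact subgroup, and let $\cH$ be the convolution algebra of compactly supported $C$-biinvariant functions. The finite dimensional space $\sigma^C$ is either zero or a simple $\cH$-module \cite[$\mathsection$4.3]{BH}. By Burnside's theorem, the map $\cH\to\mathrm{End}(\sigma^C)$ is therefore onto.

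\item The representation $\pi_\infty$ has an orthonormal basis of smooth eigenvectors for $W$, whose eigenvalues are distinct elements of $i\Z$ \cite[$\mathsection$2.5]{Bu}.
\end{enumerate}

\section{Proof of Theorem \ref{level}}
\label{sec3}

\begin{proof}
Let $a\in G(\A)$ have component $\mathrm{diag}(N_0,1)$ at the primes dividing $N$ and 1 elsewhere. The function $\phi'=\pi(a)\phi$ has the same $L^p$ norms as $\phi$. At $p|N$ we have
\[
a_p^{-1}\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}a_p
=\begin{pmatrix}\alpha&\beta/N_0\\ N_0\gamma&\delta\end{pmatrix}.
\]
As $N|N_0^2$, it follows that $\phi'$ is fixed by every element of $K$ that is diagonal modulo $N_0$, and in particular by the normal subgroup $K(N_0)$. The span $V$ of the $K$-translates of $\phi'$ is thus contained in
\[
\bigotimes_{p|N}\pi_p^{K_p(N_0)}\otimes\bigotimes_{v\nmid N}\C\phi_v.
\]
Lemma \ref{dimension} gives $\dim V\le N_0\prod_{p|N}(1+1/p)$, and the theorem follows on applying Lemma \ref{sup} to $\phi'$.
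\end{proof}

\begin{lemma}
\label{dimension}
If $p$ is odd, $m\ge1$, and $\sigma$ is an irreducible admissible representation of $PGL(2,\Q_p)$, then $\dim\sigma^{K_p(p^m)}\le p^m+p^{m-1}$.
\end{lemma}

\begin{proof}
Put $C=K_p(p^m)$. The set of squares in $\F_p$ is a proper subset containing 0, so it is not closed under adding 1. We may therefore choose $c\in\Z$ with $c^2+1$ a non-square modulo $p$. Set
\[
J=\begin{pmatrix}c&1\\1&-c\end{pmatrix},\qquad E=\Q_p+\Q_pJ.
\]
Since $J^2=c^2+1$, the algebra $E$ is a field, and it consists of symmetric matrices. If $(x,y)\in\Z_p^2$ is primitive, then $\det(x+yJ)=x^2-(c^2+1)y^2$ is a unit. Hence the image $T$ of $E^\times$ in $PGL(2,\Q_p)$ lies in $K_p$, and the abelian group $T/(T\cap C)$ is parametrised by $(x:y)\in\mathbb P^1(\Z/p^m)$. This group has $p^m+p^{m-1}$ characters, so it suffices to show that none of them occurs twice in $\sigma^C$. Equivalently, we must show that $\mathrm{End}_T(\sigma^C)$ is commutative.

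Let $g\in GL(2,\Q_p)$. Asking that $eg$ be symmetric is one linear condition on $e$ in the two dimensional space $E$, so it has a nonzero solution. For this $e$ we have $eg=(eg)^\top=g^\top e$, that is,
\begin{equation}
\label{transpose}
g^\top=ege^{-1}.
\end{equation}
As $T$ normalises $C$, it acts by conjugation on the algebra $\cH$ of fact (i). By (\ref{transpose}), transposition fixes every function in the subalgebra $\cH^T$ of invariants. Transposition also reverses convolution products, so $\cH^T$ is commutative. Averaging the surjection $\cH\to\mathrm{End}(\sigma^C)$ over $T$ shows that $\mathrm{End}_T(\sigma^C)$ is a quotient of $\cH^T$, and so it is commutative too.
\end{proof}

\begin{lemma}
\label{sup}
Every $\psi\in V$ with $\|\psi\|_2=1$ satisfies $\|\psi\|_\infty^2\ll(1+|t|)\dim V$.
\end{lemma}

\begin{proof}
Put $L=1+|t|$ and $d=\dim V$. Write $V=\phi_\infty\otimes V_f$, and let $H=\pi_\infty\otimes V_f\subset L^2(X)$, a space stable under $G_\infty\times K$. By fact (ii), $H$ has an orthonormal basis $\{f_j\}$ with $Wf_j=in_jf_j$, in which each integer occurs at most $d$ times among the $n_j$. Therefore
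\[
F(y)=\sum_j\frac{|f_j(y)|^2}{1+n_j^2/L^2}
\qquad\text{satisfies}\qquad
\int_XF\le d\sum_{n\in\Z}\frac1{1+n^2/L^2}\ll dL.
\]
If $f\in H$ is a smooth vector, then $f(y)=\sum_j\langle f,f_j\rangle f_j(y)$ for every $y \in X$. Indeed, when its terms are grouped by $n_j$, this is the Fourier series of the smooth periodic function $\theta\mapsto f(y\exp\theta W)$ at $\theta=0$. Cauchy--Schwarz gives
\begin{equation}
\label{CS}
|f(y)|^2\le F(y)\left(\|f\|_2^2+L^{-2}\|Wf\|_2^2\right).
\end{equation}

Fix, independently of $\pi$, a relatively compact open neighbourhood $B$ of 1 in $G_\infty$ and a finite cover of $X$ by open sets $x_r(B\times K)$. Each of these sets has positive measure, and so contains a point $y$ with $F(y)\ll dL$. Any $x\in X$ may therefore be written as $x=yg$ with $F(y)\ll dL$ and $g\in B^{-1}B\times K$.

We apply (\ref{CS}) to the unit vector $f=\pi(g)\psi$, for which $f(y)=\psi(x)$. We have $W\psi=0$, so the Casimir eigenvalue gives
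\[
\|Y_1\psi\|_2^2+\|Y_2\psi\|_2^2=1/4+t^2\le L^2.
\]
As $\mathrm{Ad}(g_\infty^{-1})W$ is a combination of $W$, $Y_1$ and $Y_2$ with bounded coefficients, it follows that $\|Wf\|_2=\|(\mathrm{Ad}(g_\infty^{-1})W)\psi\|_2\ll L$. Thus $|\psi(x)|^2\ll F(y)\ll dL$.
\end{proof}

\subsection{The non-compact case}

Compactness of $X$ entered only through the finite cover in Lemma \ref{sup}. Covering a given compact subset instead, we recover the result of \cite[$\mathsection$3.1]{Ma}.

\begin{prop}
Take $G=PGL_2/\Q$, and let $\phi$ be a cuspidal newform on $G$ that otherwise satisfies the hypotheses of Theorem \ref{level}. For every compact $\Omega\subset X$, the translate $\phi'$ satisfies
\[
\sup_{x\in\Omega}|\phi'(x)|\ll_\Omega(1+|t|)^{1/2}N_0^{1/2}\prod_{p|N}(1+1/p)^{1/2}.
\]
\end{prop}

\section{Proof of Theorem \ref{Lp}}
\label{sec4}

It suffices to prove that $\|\phi'\|_4\ll_A1$. This covers $p\le4$ because $X$ has mass 1. For $p\ge4$ we then use $\|\phi\|_p\le\|\phi\|_4^{4/p}\|\phi\|_\infty^{1-4/p}$ and Theorem \ref{level}.

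We first describe $V$ in the usual induced model, as in \cite[$\mathsection$4]{Ma}. Write $\pi_q=\cI(\chi^{-1},\chi)$. The conductor of this representation is the square of that of $\chi$ \cite[$\mathsection\mathsection$1.2, 2.1]{Sc}, so $\chi|_{\Z_q^\times}$ defines a non-trivial character of $\F_q^\times$. We denote it by $\chi$ again, and put $\chi(0)=0$. A vector fixed by $K_q(q)$ is given by a function $f$ on $GL(2,\F_q)$ satisfying
\[
f\left(\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}g\right)=\chi(\delta/\alpha)f(g).
\]
Then $\chi(\det g)f(g)$ is a function $h$ of the bottom row $z\in\F_q^2\setminus\{0\}$ of $g$, and
\[
h(\lambda z)=\chi(\lambda)^2h(z),\qquad (k\cdot h)(z)=\overline\chi(\det k)h(zk)
\]
for $\lambda\in\F_q^\times$ and $k\in GL(2,\F_q)$. Write $h_\psi$ for the function attached to $\psi\in V$.

The functions fixed by the diagonal matrices are the multiples of $\chi\circ Q_0$, where $Q_0(\xi,\eta)=\xi\eta$. We may therefore scale the model so that $h_{\phi'}=\chi\circ Q_0$. Let $P$ be a set of representatives for the $q+1$ lines in $\F_q^2$, and put $\|h\|^2=\sum_{z\in P}|h(z)|^2$. A $K$-endomorphism of $V$ preserves the line through the generator $\phi'$, and so is scalar. The $K$-invariant inner products on $V$ are thus proportional, which gives
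\[
\|h_\psi\|^2=(q-1)\|\psi\|_2^2.
\]

Now fix $x\in X$. Evaluation at $x$ is a linear functional on $V$, so there is $\psi_x\in V$ such that $u=\overline{h_{\psi_x}}$ satisfies
\[
\psi(x)=\sum_{z\in P}u(z)h_\psi(z)\qquad\text{for all }\psi\in V.
\]
Taking $\psi=\psi_x$ and using Lemma \ref{sup} with $\dim V\le q+1$, we find
\[
\|u\|^2=\psi_x(x)\ll_Aq^{1/2}\|\psi_x\|_2\ll\|u\|,
\]
so that $\|u\|\ll_A1$. If $\chi^2=1$, then $\chi\circ Q_0$ and its translates are functions on $\mathbb P^1(\F_q)$ with sum zero, and so $\sum_{z\in P}u(z)=0$.

As $k$ runs over $GL(2,\F_q)$, the form $Q_0(zk)$ runs uniformly over the products of two independent linear forms. There are $(q^3-q)/2\ge q^3/3$ of these. Extending the sum by positivity to all $q^3$ binary quadratic forms $Q$ over $\F_q$, we obtain
\[
\int_{K_q}|\phi'(xk)|^4dk\le\frac3{q^3}\sum_Q\Big|\sum_{z\in P}u(z)\chi(Q(z))\Big|^4,
\]
where $dk$ has mass 1. By Lemma \ref{moment} below, the right hand side is $\ll_A1$. Integrating over $x\in X$ gives $\|\phi'\|_4\ll_A1$, as required. \qed

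\begin{lemma}
\label{moment}
Let $\chi$ be a non-trivial character of $\F_q^\times$, and let $u:P\to\C$. If $\chi^2=1$, assume that $\sum_{z}u(z)=0$. Then
\[
q^{-3}\sum_Q\Big|\sum_{z\in P}u(z)\chi(Q(z))\Big|^4\le8\|u\|^4.
\]
\end{lemma}

\begin{proof}
Assume that $\|u\|=1$. The left hand side is
\[
\sum_{z_1,\dots,z_4\in P}u(z_1)u(z_2)\overline{u(z_3)u(z_4)}\;I,
\qquad
I=q^{-3}\sum_Q\chi(Q(z_1)Q(z_2))\,\overline\chi(Q(z_3)Q(z_4)).
\]
A nonzero form vanishes on at most two lines, so the values of $Q$ at any three distinct points of $P$ are independent and uniformly distributed. Hence, if the $z_i$ are not all distinct, then $I=0$ unless they are equal in pairs. There are three pairings, so such terms contribute at most 3 in absolute value.

Suppose that the $z_i$ are distinct. Write $[z,w]=\det(z,w)$ and $\Delta_i=\prod_{j\ne i}[z_i,z_j]$. Lagrange interpolation gives $\sum_iQ(z_i)/\Delta_i=0$, so the vector with entries $y_i=Q(z_i)/\Delta_i$ runs once over the hyperplane $\sum_iy_i=0$. Since $\Delta_1\Delta_2/(\Delta_3\Delta_4)=[z_1,z_2]^2/[z_3,z_4]^2$, we have
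\[
I=\kappa\,\chi([z_1,z_2])^2\,\overline\chi([z_3,z_4])^2,
\]
where
\[
\kappa=q^{-3}\sum_{y_1+\dots+y_4=0}\chi(y_1y_2)\overline\chi(y_3y_4)
=q^{-4}\sum_{s\in\F_q}\Big|\sum_{y\in\F_q}\chi(y)e^{2\pi isy/q}\Big|^4=\frac{q-1}{q^2}.
\]
In the last step we used that the Gauss sum vanishes for $s=0$ and has modulus $\sqrt q$ otherwise.

Put $b(z,w)=u(z)u(w)\chi([z,w])^2$, which is zero when $z=w$, and let $\Sigma=\sum_{z,w}b(z,w)$. The distinct quadruples contribute $\kappa$ times the sum of $b(z_1,z_2)\overline{b(z_3,z_4)}$ over those quadruples. This sum differs from $|\Sigma|^2$ only by terms in which one of $z_1,z_2$ equals one of $z_3,z_4$, and their absolute values add up to at most $4(\sum_z|u(z)|)^2\le4(q+1)$. As $\kappa\le1/(q+1)$, the whole moment is at most
\[
3+\kappa\left(|\Sigma|^2+4(q+1)\right)\le7+\frac{|\Sigma|^2}{q+1}.
\]

It remains to show that $|\Sigma|^2\le q$. If $\chi^2=1$, then $\Sigma=(\sum_zu(z))^2-\sum_zu(z)^2$ has modulus at most 1. If $\chi^2\ne1$, consider the matrix with entries $\chi([z,w])^2$ for $z,w\in P$. Its rows have norm $\sqrt q$. The rows indexed by $z\ne z'$ are orthogonal, because $[z,w]/[z',w]$ runs once over $\F_q^\times$ as $w$ runs over $P\setminus\{z,z'\}$. The matrix is therefore $\sqrt q$ times a unitary matrix, and $|\Sigma|\le\sqrt q$.
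\end{proof}

\end{document}
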